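# Stimulated Hanle model of spin-orbit coupled excitons: complete condensation and exact polarization textures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the many-body steady state of trapped spin-orbit coupled excitons fed by boson stimulated scattering. The Hanle model of Andreev and Nalitov describes the weak-pump limit of this problem. For arbitrary spin-orbit coupling, trap frequency, exchange and magnetic field, we prove that the gas has a sharp threshold. Above it, the gas condenses completely into the most amplified eigenstate of a non-Hermitian Hamiltonian, provided that this state is unique. No mean-field factorization is used. At strong spin-orbit coupling we obtain the textures in closed form. The circular polarization can be twice the Hanle value and can reach 100%, at which point the vortex of linear polarization reverses its winding. The two-leaf pattern predicted for an in-plane field appears in the far field but averages out of the real-space image.

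---

Bose-Einstein condensation in the presence of spin-orbit (SO) coupling locks the spin of a macroscopic wave function to its momentum [1]. In a trap this produces spin textures [2]. Indirect excitons in coupled quantum wells bring this physics to a solid, where particles are continuously supplied and lost. Their luminescence shows extended coherence [3], together with a vortex of linear polarization and a four-leaf pattern of circular polarization around localized bright spots [4]. These textures were first modelled by the spin precession of propagating excitons [4–6].

Andreev and Nalitov [7] attributed them to a trapped condensate. A reservoir feeds the SO-coupled ground state, and the electron-hole exchange rotates the spin during the exciton lifetime, as in the Hanle effect. They solved a linear equation for the spin density matrix, separately for each direction of the momentum. Stimulation enters that equation only through the prefactor of a source term. Its normalized solution is therefore independent of the pump, has no threshold, and is mixed as soon as the spin precesses. This leaves open whether the mechanism yields a single condensate in the sense of Penrose and Onsager [8], and what its texture would be.

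General theories of driven condensation do not settle the question. Bose selection [9] and a recent theory of pumped excitons [10] work with the occupations of energy eigenstates, and so discard the coherences responsible for the Hanle effect. Semiclassical laser theory identifies the lasing mode with an eigenvector of a non-Hermitian matrix [11], and related mean-field models give elliptically polarized polariton condensates [12]. Quantum treatments of mode competition have concentrated on two modes [13,14].

Here we prove that the semiclassical selection rule holds for the exact steady state of a quantum master equation with infinitely many modes, in which the gain need not commute with the Hamiltonian. We then calculate the selected exciton state, including the motion in the trap. The calculation also covers the bright-dark splitting and the faster decay of bright excitons, both omitted in Ref. [7].

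We set $\hbar=1$ and label the electron-hole spin states $\uparrow\uparrow,\uparrow\downarrow,\downarrow\uparrow,\downarrow\downarrow$ by $1,\dots,4$. States 2 and 3 are bright. The single-particle Hamiltonian is $H=H_0+H'$, with

$$
H_0=\frac{k^2}{2m}+\frac{m\omega^2r^2}{2}+\beta_e(k_x\sigma^e_x-k_y\sigma^e_y)+\beta_h(k_x\sigma^h_x+k_y\sigma^h_y),\tag{1}
$$

$$
H'=-\delta\,(|2\rangle\langle3|+|3\rangle\langle2|)+\mathrm{diag}(-\Delta-Z_d,\,Z_b,\,-Z_b,\,-\Delta+Z_d)-Z_x\sigma_x^e .\tag{2}
$$

Here $\delta$ and $\Delta$ are the long-range and short-range exchange constants, $Z_{d,b}=(g_h\pm g_e)\mu_BB_z/2$ and $Z_x=g_e\mu_BB_x/2$.

For a one-body operator $X$ we write $\hat N_X=\sum_{ij}X_{ij}\hat a_i^\dagger\hat a_j$, and $\hat a^\dagger(\psi)$ creates a particle in the state $\psi$. The many-body density matrix obeys $\dot\varrho=\mathcal L\varrho$, where

$$
\mathcal L\varrho=-i[\hat N_H,\varrho]+\sum_j\Big(\mathcal D[\hat a^\dagger(W^{1/2}e_j)]+\mathcal D[\hat a(\Lambda^{1/2}e_j)]+\mathcal D[\hat a(e_j)\Gamma_{\hat N}^{1/2}]\Big)\varrho .\tag{3}
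$$

Here $\mathcal D[L]\varrho=L\varrho L^\dagger-\frac12\{L^\dagger L,\varrho\}$, and $\{e_j\}$ is an orthonormal basis.

The gain matrix $W\ge0$ is arbitrary apart from having a finite trace $R$. The cold reservoir of Ref. [7] corresponds to $W=RP$, where $P$ projects on the ground state $\Psi_0$ of $H_0$. The bounded matrix $\Lambda\ge0$ describes state-selective losses. The common loss rate per exciton is

$$
\Gamma_N=\Gamma+\kappa(N-1),\qquad 0<\kappa<\Gamma,
$$

with $\Gamma=1/\tau_c$ the inverse lifetime. The $\kappa$ term is a mode-independent model of exciton-exciton annihilation. It saturates the growth, and $\kappa\to0$ is the macroscopic limit. Coherences between different $N$ do not affect our observables and are dropped.

The commutation relations give

$$
\mathcal L^\dagger\hat N_X=\hat N_{i(K^\dagger X-XK)}+\mathrm{Tr}(WX)-\Gamma_{\hat N}\hat N_X,\qquad K=H+\tfrac i2(W-\Lambda).\tag{4}
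$$

For $W=RP$ and $\Lambda=\kappa=0$, the one-body density matrix thus satisfies

$$
\dot\rho=-i[H,\rho]+RP-\Gamma\rho+\tfrac R2\{P,\rho\}.\tag{5}
$$

The Hanle equation of Ref. [7] has the form (5) without the last term, which is the stimulated gain.

We need one standard fact about $U_t=e^{-iKt}$. Its generator is a compact perturbation of the generator of a contraction semigroup. Hence, for any $y>0$, the spectrum of $K$ above the line $\mathrm{Im}\,z=y$ consists of finitely many eigenvalues of finite multiplicity. On the complementary spectral subspace, $U_t$ grows more slowly than $e^{y't}$ for every $y'>y$ [15].

We call $2\,\mathrm{Im}\,z$ the gain of an eigenvalue $z$. Let $G$ be the largest gain, with $G=0$ if none is positive. An eigenvalue is *dominant* if it is algebraically simple and all the others have smaller gain. For its normalized eigenvector $\chi$ we put $Q=1-|\chi\rangle\langle\chi|$ and $\varepsilon=\|QWQ\|$. The operator $\hat N_Q$ counts the excitons outside $\chi$.

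Our main result is that Eq. (3) has a unique steady state, with the following properties.

*(i) If $G<\Gamma$, then $\langle N\rangle$ remains bounded as $\kappa\to0$.*

*(ii) If $G>\Gamma$ and this gain belongs to a dominant eigenvalue, then as $\kappa\to0$*

$$
\kappa\langle N\rangle\to G-\Gamma,\qquad \frac{\langle N^2\rangle}{\langle N\rangle^2}\to1,\qquad \frac{\rho}{\langle N\rangle}\to|\chi\rangle\langle\chi|\quad\text{in trace norm}.\tag{6}
$$

*(iii) If $\varepsilon<\Gamma$, the depletion is bounded independently of $\kappa$:*

$$
\langle N_Q\rangle\le\frac{\mathrm{Tr}(QW)}{\Gamma-\varepsilon}.\tag{7}
$$

To prove these statements, we unravel Eq. (3) into trajectories [16], recording only the times at which an exciton is added or removed. Each conditional state has a definite $N$. Additions occur at a rate of at most $R(N+1)$, and removals at a rate of at least $N\Gamma_N$. The number is therefore dominated by a positive recurrent birth-death chain, and the system returns to the vacuum in a finite mean time. The process starts afresh at each return, so the steady state exists, is unique and is attracting.

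The balance of probability between the sectors $N$ and $N+1$ gives, for the stationary probabilities $\pi_N$,

$$
N\pi_{N+1}\le\bar N\pi_N,\qquad \bar N=R/\kappa .\tag{8}
$$

All moments of $N$ are thus finite. Summing Eq. (8) with the weight $N+1$ gives $\langle N(N-1)\rangle\le\bar N(\langle N\rangle+1)$, and so $\langle N\rangle\le\bar N+2$. Above $2\bar N$ the probabilities at least halve at each step.

For (i), take $X=\int_0^\infty e^{-\Gamma t}U_t^\dagger U_t\,dt$. This operator is bounded and satisfies $i(K^\dagger X-XK)=\Gamma X-1$. The stationary average of Eq. (4) then gives $\langle N\rangle\le\mathrm{Tr}(WX)$.

For (iii), note that $K\chi=z\chi$ implies $QK=QKQ$. Therefore

$$
i(K^\dagger Q-QK)=Q(W-\Lambda)Q\le\varepsilon Q .\tag{9}
$$

Equation (4) yields $\mathcal L^\dagger\hat N_Q\le-(\Gamma-\varepsilon)\hat N_Q+\mathrm{Tr}(QW)$, which proves Eq. (7).

Statement (ii) is harder, because many modes may be above threshold at once. We use the normalized left eigenvector, $K^\dagger\eta=z^*\eta$. Put $\hat b=\hat a(\eta)$ and $\hat n=\hat b^\dagger\hat b$. Let $G_+=\langle\eta|W|\eta\rangle$ and $G_-=\langle\eta|\Lambda|\eta\rangle$, so that $G=G_+-G_-$.

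For any function $f$, the terms of $\mathcal L^\dagger f(\hat n)$ that couple $\eta$ to other modes add up to $\hat a^\dagger(\nu)[\hat b,f]+\mathrm{H.c.}$ Here $\nu$ is the part of $iH\eta+\frac12(W-\Lambda)\eta=iK^\dagger\eta$ orthogonal to $\eta$, and it vanishes. What remains is

$$
\mathcal L^\dagger f(\hat n)=G_+(\hat n+1)[f(\hat n+1)-f(\hat n)]+(\Gamma_{\hat N}+G_-)\,\hat n\,[f(\hat n-1)-f(\hat n)].\tag{10}
$$

Choosing the harmonic numbers $f(n)=\sum_{j=1}^n1/j$ gives the exact relation $G_+=\langle(\Gamma_N+G_-)\mathbf 1_{n\ge1}\rangle$. It follows that

$$
\kappa\langle N\rangle\ge G-\Gamma .\tag{11}
$$

To control the other modes, choose a positive $G'<G$ that exceeds the gains of all the other eigenvalues, and define

$$
X=(G'+\|\Lambda\|)\int_0^\infty e^{-G't}\,U_t^\dagger QU_t\,dt .\tag{12}
$$

The integral converges, because $Q$ removes the dominant term of $U_t$. The equality in Eq. (9) gives $U_t^\dagger QU_t\ge e^{-\|\Lambda\|t}Q$, so $X\ge Q$. Integration by parts gives $i(K^\dagger X-XK)\le G'X$.

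Next fix $p\in(0,1)$ so small that $\gamma=G-G'-pG_+>0$, and let $f_p(n)=\prod_{j=1}^n(1-p/j)$. This function decreases from $f_p(0)=1$ and obeys $f_p(n)\ge c\,(n+1)^{-p}$ for some $c>0$. Along a trajectory, consider the conditional averages

$$
x_t=1+\langle\hat N_X\rangle_t,\qquad y_t=\langle f_p(\hat n)\rangle_t .
$$

Their drifts, meaning their expected rates of change including jumps, follow from Eqs. (4) and (10). With $S=\mathrm{Tr}(WX)$,

$$
\mathrm{drift}\,x\le(G'-\Gamma_N)x+\Gamma_N+S,\qquad 
\mathrm{drift}\,y\le p\Big(\frac{\Gamma_N+G_-}{1-p}-G_+\Big)y .\tag{13}
$$

The function $\Phi=x^py^{1-p}$ is concave, so its drift is at most its gradient applied to the drifts of $x$ and $y$. The terms $\pm p\Gamma_N\Phi$ cancel. Since $\Phi/x\le1$, we obtain

$$
\mathrm{drift}\,\Phi\le-p\gamma\Phi+p(\Gamma_N+S).\tag{14}
$$

Start the trajectories from the steady state. At long times the mean of $\Phi$ is at most $(\langle\Gamma_N\rangle+S)/\gamma$, which is bounded as $\kappa\to0$. Since $y\ge f_p(N)$, every trajectory satisfies

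$$
\langle\hat N_Q\rangle_t\le\min(x,N)\le x^pN^{1-p}\le c^{\,p-1}\,\Phi\,(N+1)^{1-p^2}.\tag{15}
$$

We average this bound over $N\le3\bar N$. By Eq. (8), larger $N$ contribute an exponentially small amount to $\langle N_Q\rangle$. Hence $\langle N_Q\rangle=O(\bar N^{1-p^2})$, and Eq. (11) gives $\langle N_Q\rangle/\langle N\rangle=O(\kappa^{p^2})$.

The trace norm of $\rho/\langle N\rangle-|\chi\rangle\langle\chi|$ is at most $2(\langle N_Q\rangle/\langle N\rangle)^{1/2}$, so the last limit in Eq. (6) follows. Finally, Eq. (4) with $X=1$ gives $\langle N\Gamma_N\rangle=R+\mathrm{Tr}[(W-\Lambda)\rho]$. Dividing by $\langle N\rangle$, we find $\kappa\langle N^2\rangle/\langle N\rangle\to G-\Gamma$. Together with Eq. (11) and $\langle N^2\rangle\ge\langle N\rangle^2$, this proves the other two limits.

The hypotheses are easy to check in the setting of Ref. [7], where $W=RP$ and $\Lambda=0$. In that case $\varepsilon=\mathrm{Tr}(QW)=R-G$. Let $\sigma^2$ be the variance of $H'$ in $\Psi_0$. Eliminating the states orthogonal to $\Psi_0$ turns the eigenvalue problem into

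$$
z=\langle\Psi_0|H|\Psi_0\rangle+\tfrac i2R+\Sigma(z),\qquad |\Sigma|\le\frac{\sigma^2}{\mathrm{Im}\,z},\qquad|\Sigma'|\le\frac{\sigma^2}{(\mathrm{Im}\,z)^2}.\tag{16}
$$

Here $\Sigma$ is the resolvent of $(1-P)H(1-P)$ evaluated in the vector $(1-P)H'\Psi_0$, whose norm is $\sigma$. For $R>4\sigma$, the right-hand side is a contraction of the half-plane $\mathrm{Im}\,z\ge R/4$ into itself. A dominant eigenvalue therefore exists, with $G>R/2$ and $\varepsilon G\le4\sigma^2$.

In particular, suppose that

$$
R>\Gamma+4\sigma^2/\Gamma .\tag{17}
$$

Then $R>4\sigma$ and $\varepsilon(R-\varepsilon)<\Gamma(R-\Gamma)$, which forces $\varepsilon<\min(\Gamma,R-\Gamma)$. Both (ii) and (iii) apply. For the values used in Ref. [7] ($\tau_c=0.1$ ns, $\delta=1\ \mu$eV, $B=\Delta=0$) we have $\sigma\le\delta$ and $\Gamma\approx6.6\ \mu$eV. At any pump above threshold and for any trap frequency, the mean number of excitons outside the condensate is then below 0.11.

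Saturation by reservoir depletion can be treated at the level of a rate equation for $R$. For $\kappa=0$ and $G<\Gamma$, Eq. (7) still holds, while Eq. (10) gives $\langle n\rangle=G_+/(\Gamma-G)$. If $\varepsilon<\Gamma$, a reservoir that clamps the gain just below $\Gamma$ thus produces the same state $\chi$, evaluated at $G=\Gamma$.

We now turn to the textures. Take $W=RP$, and let $\Lambda$ equal $\Gamma_b$ on the bright states and zero on the dark ones. The eigenvalue problem becomes

$$
\chi\propto(z-H+\tfrac i2\Lambda)^{-1}\Psi_0,\qquad \tfrac i2RF(z)=1,\qquad F=\langle\Psi_0|(z-H+\tfrac i2\Lambda)^{-1}|\Psi_0\rangle .\tag{18}
$$

Let $\beta_{e,h}>0$, $k_0=m(\beta_e+\beta_h)$, $\Omega_{e,h}=\beta_{e,h}k_0$ and $l=(m\omega)^{-1/2}$. In the strong-coupling limit $k_0l\to\infty$, taken by letting $\omega\to0$, the ground state approaches [2,7]

$$
\Psi_0=A(k)|\mathrm{GS}\rangle,\qquad A\propto k^{-1/2}e^{-l^2(k-k_0)^2/2},\qquad|\mathrm{GS}\rangle=\tfrac12(1,-e^{i\varphi},-e^{-i\varphi},1)^T .\tag{19}
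$$

Here $\varphi$ is the polar angle of $\mathbf k$, and $A$ is smoothly cut off below $k_0/2$. We measure energies from $k_0^2/2m$. Let $h(\varphi)$ be the spin part of $H-i\Lambda/2$ at $k=k_0$, and put $u(\varphi)=[z-h(\varphi)]^{-1}|\mathrm{GS}\rangle$.

Applying $z-H+i\Lambda/2$ to $A(k)u(\varphi)$ returns $A|\mathrm{GS}\rangle$ plus a remainder. The terms of the remainder that are linear in $k-k_0$ have norm $O(1/k_0l)$. The quadratic term and the trap term are $O(1/k_0^2l^2)$.

The resolvent has norm at most $1/\mathrm{Im}\,z$. Hence the normalized $\chi$ approaches a multiple of $Au$, and $F$ converges locally uniformly to the angular average of $\langle\mathrm{GS}|u\rangle$. Moreover, $F=O(1/|z|)$ uniformly in $\omega$ away from the real axis. By Hurwitz's theorem, a dominant root of the limiting equation is therefore the limit of a dominant eigenvalue.

Consider first $B_x=0$, and define

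$$
\begin{aligned}
q_\pm&=(z+\Delta\pm Z_d)^{-1}, &\lambda&=\Omega_e\Omega_h(q_++q_-),\\
M_2&=z+\tfrac i2\Gamma_b-Z_b-\Omega_h^2q_+-\Omega_e^2q_-, & s_2&=1-\Omega_hq_+-\Omega_eq_-,\\
M_3&=z+\tfrac i2\Gamma_b+Z_b-\Omega_e^2q_+-\Omega_h^2q_-, & s_3&=1-\Omega_eq_+-\Omega_hq_- .
\end{aligned}
$$

Eliminating the dark components leaves

$$
M_2u_2+(\delta-\lambda e^{2i\varphi})u_3=-\tfrac12s_2e^{i\varphi},\qquad M_3u_3+(\delta-\lambda e^{-2i\varphi})u_2=-\tfrac12s_3e^{-i\varphi}.\tag{20}
$$

The determinant is $D=D_0+2\lambda\delta\cos2\varphi$, with $D_0=M_2M_3-\lambda^2-\delta^2$. Writing $c_2=M_3s_2+\lambda s_3$ and $c_3=M_2s_3+\lambda s_2$, we find

$$
u_2=-\frac{c_2e^{i\varphi}-\delta s_3e^{-i\varphi}}{2D},\qquad u_3=-\frac{c_3e^{-i\varphi}-\delta s_2e^{i\varphi}}{2D}.\tag{21}
$$

The overlap is $\langle\mathrm{GS}|u\rangle=\frac14(q_++q_-)-\frac12(s_2u_2e^{-i\varphi}+s_3u_3e^{i\varphi})$. Its angular average is

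$$
F(z)=\frac{q_++q_-}{4}-\frac{s_2s_3}{4\lambda}+\frac{c_2c_3-\delta^2s_2s_3}{4\lambda\sqrt{D_0^2-4\lambda^2\delta^2}},\tag{22}
$$

where the branch is the one for which the inverse root equals the average of $1/D$. The condensate, and its threshold $2\,\mathrm{Im}\,z=\Gamma$, are thus fixed by one algebraic equation.

The polarization degrees follow from

$$
I=|u_2|^2+|u_3|^2,\qquad I\rho_c=|u_2|^2-|u_3|^2,\qquad I(\rho_l+i\rho_{l'})=2u_2u_3^* .
$$

By Eq. (21), $u_2/u_3$ is a Möbius function of $e^{2i\varphi}$. *In any Faraday field, the Stokes vector therefore runs twice around a circle on the Poincaré sphere as $\varphi$ makes one turn.* The circle shrinks to a point only if $c_2c_3=\delta^2s_2s_3$. At $\delta=0$ the field turns the polarization axis by $\frac12\arg(c_2/c_3)$.

At $B=0$ the texture depends on the eigenvalue through the single number

$$
\zeta=z+\tfrac i2\Gamma_b-\frac{(\Omega_e-\Omega_h)^2}{z+\Delta},\qquad \mathrm{Im}\,\zeta\ge G/2 .
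$$

Equation (21) reduces to $u_{2,3}\propto\zeta e^{\pm i\varphi}-\delta e^{\mp i\varphi}$, so that

$$
\rho_c=\frac{2\delta\,\mathrm{Im}\,\zeta\,\sin2\varphi}{|\zeta|^2+\delta^2-2\delta\,\mathrm{Re}\,\zeta\cos2\varphi},\qquad
\rho_l+i\rho_{l'}=\frac{|\zeta|^2e^{2i\varphi}+\delta^2e^{-2i\varphi}-2\delta\,\mathrm{Re}\,\zeta}{|\zeta|^2+\delta^2-2\delta\,\mathrm{Re}\,\zeta\cos2\varphi}.\tag{23}
$$

For every $\delta\neq0$ the circular pattern has exactly four leaves, with

$$
\max_\varphi|\rho_c|=\frac{2|\delta|\,\mathrm{Im}\,\zeta}{|\zeta^2-\delta^2|}.\tag{24}
$$

The polarization axis winds by $+2\pi$ for $|\zeta|>|\delta|$ and by $-2\pi$ for $|\zeta|<|\delta|$. On the boundary $|\zeta|=|\delta|$, Eq. (24) equals one, and the light is purely circular in four directions.

The pump can drive this transition. Take $\Delta=\Gamma_b=0$ and let $\Omega_{e,h}\to0$ after the limit $k_0l\to\infty$. Then $F=1/(2z)+z/[2(z^2-\delta^2)]$, and Eq. (18) has the root $z=iG/2$, with

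$$
R=G\,\frac{G^2+4\delta^2}{G^2+2\delta^2},\qquad \rho_c=\frac{4\delta G}{G^2+4\delta^2}\sin2\varphi .\tag{25}
$$

This root is dominant, since the nonnegative gains of the other two add up to $R-G<G$. In the same limit the linear Hanle equation gives $\rho_c=2\delta\Gamma\sin2\varphi/(\Gamma^2+4\delta^2)$, which never exceeds $1/2$. At threshold, the condensate has exactly twice this circular polarization.

If $\Gamma<2|\delta|$, the condensate first appears as an antivortex. It turns into a vortex at $R=8|\delta|/3$, where $\max|\rho_c|=1$. By continuity, the transition persists for small nonzero $\Omega_{e,h}$.

So far $\varphi$ has been the direction of far-field emission. The image is obtained by Fourier transforming $A(k)u(\varphi)$. The region $k_0r\gg1$ carries all but a vanishing part of the norm, and there the two stationary points of the angular integral give

$$
\chi(r,\phi)\propto\frac{e^{-r^2/2l^2}}{\sqrt r}\left[e^{i\theta}u(\phi)+e^{-i\theta}u(\phi+\pi)\right],\qquad\theta=k_0r-\frac\pi4 .\tag{26}
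$$

For $B_x=0$ the bright components are odd under $\phi\to\phi+\pi$. The image then has the polarization found above, with $\varphi=\phi$. We do not find the offset of $\pi/2$ quoted in Ref. [7], because both bright components acquire the same Fourier phase. The tangential polarization observed in Ref. [4] results for opposite signs of $\beta_e$ and $\beta_h$. That case follows from ours by the unitary transformation $\sigma_z^h$, which reverses the signs of $\beta_h$, $\delta$ and $u_2$.

In the Voigt geometry the distinction between image and far field matters. Averaged over the radial fringes of period $\pi/k_0$, every Stokes intensity of Eq. (26) is the sum of its far-field values at $\phi$ and $\phi+\pi$. The averaged image is thus inversion symmetric and cannot have two leaves of opposite helicity.

As an example, take $\delta=\Delta=\Gamma_b=B_z=0$. The hole spin factorizes, and inverting the electron matrix gives

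$$
u_{2,3}=-\frac{(z+\Omega_h-\Omega_e)e^{\pm i\varphi}+Z_x}{2(w+2\Omega_eZ_x\cos\varphi)},\qquad w=(z+\Omega_h)^2-\Omega_e^2-Z_x^2 .
$$

The circularly polarized intensity $I_c=I\rho_c$ is then

$$
I_c(\varphi)=-\frac{GZ_x\sin\varphi}{2|w+2\Omega_eZ_x\cos\varphi|^2},\qquad
I_c(\phi)+I_c(\phi+\pi)=\frac{2G\Omega_eZ_x^2\,\mathrm{Re}\,w\,\sin2\phi}{|w^2-4\Omega_e^2Z_x^2\cos^2\phi|^2}.\tag{27}
$$

The far field has two leaves, while the averaged image has four and is even in $B_x$. The two-leaf pattern also cancels when the linear Hanle equation is solved in the trap, since its solution is a mixture of states of the form (26). The test proposed in Ref. [7] should therefore be made with angle-resolved detection.

We finally consider two-body interactions. Add $V=\sum_{i<j}v_{ij}$, with any bounded, possibly spin-dependent potential, $\|v_{ij}\|\le v_0$. Keep the interaction energy scale $U=v_0\bar N$ fixed as $\kappa\to0$. If $G>\Gamma>\varepsilon$, then $\langle N\rangle\to\infty$ and

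$$
\limsup_{\kappa\to0}\frac{\langle N_Q\rangle}{\langle N\rangle}\le\frac{4U^2}{(\Gamma-\varepsilon)^2}.\tag{28}
$$

The proof uses particle counting in the spirit of Ref. [17]. Equation (8) is unchanged, and it gives $\langle N(N-1)^2\rangle\le\bar N^2(\langle N\rangle+1)+2\bar N\langle N\rangle$. In each sector, $|\langle[v_{ij},Q_i]\rangle|\le2v_0\langle Q_i\rangle^{1/2}$. Summing over pairs and applying the Cauchy-Schwarz inequality changes Eq. (7) into

$$
(\Gamma-\varepsilon)\langle N_Q\rangle\le\mathrm{Tr}(QW)+2v_0\langle N(N-1)^2\rangle^{1/2}\langle N_Q\rangle^{1/2}.\tag{29}
$$

This gives Eq. (28) once $\langle N\rangle\to\infty$ is established.

For that, let $f$ again be the harmonic numbers, and let $\Pi_i$ project particle $i$ on $\eta$. Then $[v_{ij},f(\hat n)]=[v_{ij},d]$, where $d=f(\hat n)-f(\hat n-\Pi_i-\Pi_j)$. On $n\ge1$ we have $d^2\le\frac92(\Pi_i+\Pi_j)/\hat n^2$, and $d=0$ otherwise. Bose symmetry therefore gives $\langle d^2\rangle\le9/N$, and Eq. (11) is replaced by

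$$
G-\Gamma\le\kappa\langle N\rangle+3v_0\langle(N-1)\sqrt N\rangle\le(\kappa+3U/\sqrt{\bar N})(\langle N\rangle+1).\tag{30}
$$

This forces $\langle N\rangle\to\infty$. For a fixed reservoir, the texture thus survives as long as $U$ is small compared with $\Gamma-\varepsilon$, however small the level spacing of the trap.

In conclusion, boson stimulated spin pumping produces a single, fully polarized condensate above a sharp threshold, in place of the mixed state of the linear Hanle model. Its textures are given by Eqs. (21)–(27). The circle on the Poincaré sphere, the reversal of the vortex and the different Voigt patterns in real and momentum space are all open to measurement. The reservoir and the mode-independent saturation remain model assumptions. We have not treated several eigenvalues sharing the largest gain, or interaction energies larger than the loss rate. A quantitative fit to Ref. [4] would also have to include uncondensed emission and the finite optical resolution.

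---

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[2] S. Sinha, R. Nath, and L. Santos, Phys. Rev. Lett. **107**, 270401 (2011).

[3] A. A. High *et al.*, Nature **483**, 584 (2012).

[4] A. A. High *et al.*, Phys. Rev. Lett. **110**, 246403 (2013).

[5] A. V. Kavokin *et al.*, Phys. Rev. B **88**, 195309 (2013).

[6] D. V. Vishnevsky *et al.*, Phys. Rev. Lett. **110**, 246404 (2013).

[7] S. V. Andreev and A. V. Nalitov, arXiv:1704.08961.

[8] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).

[9] D. Vorberg, W. Wustmann, R. Ketzmerick, and A. Eckardt, arXiv:1308.2776; D. Vorberg, R. Ketzmerick, and A. Eckardt, arXiv:1803.08866.

[10] T. N. Ikeda and M. Ueda, arXiv:2611.26123.

[11] G. Hackenbroich, C. Viviescas, and F. Haake, arXiv:quant-ph/0111156 and quant-ph/0309028.

[12] H. Ohadi *et al.*, arXiv:1507.02471.

[13] V. Eremeev, S. E. Skipetrov, and M. Orszag, arXiv:1105.1820.

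[14] D. Racine and P. R. Eastham, arXiv:1310.3641.

[15] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, New York, 2000), Secs. IV.2 and V.3.

[16] J. Dalibard, Y. Castin, and K. Mølmer, Phys. Rev. Lett. **68**, 580 (1992).

[17] P. Pickl, Lett. Math. Phys. **97**, 151 (2011).
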